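\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[textwidth=15.5cm,textheight=24cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\mm}{\mathbf m}

\title[Unknotting number one two-knots with many summands]
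{Two-knots of unknotting number one\\ with arbitrarily many summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unknotting number of a smooth two-knot is the least number of one-handles
that turn it into an unknotted surface. Kanenobu showed in 1996 that a
group-theoretic lower bound for this number can equal one on connected sums of
arbitrarily many nontrivial two-knots. We prove that the unknotting number
itself can do so. The summands are iterated cables of the two-twist-spun
trefoil, and we compute the stabilization distance between any two connected
sums of these knots. It follows that the unknotting number of a sum takes every
value between the maximum and the total of the unknotting numbers of its
summands, and that every finite metric space with integer distances is realized
by two-knots. The proof uses a circle action to sweep the core of a handle into
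a two-sphere, near which the handle absorbs a further summand.
\end{abstract}

\maketitle

\section{The main result and its background}\label{sec:intro}

Every smooth two-knot $K\subset S^4$ becomes an unknotted surface, that is, the
boundary of an embedded handlebody, after finitely many oriented one-handles are
attached to it \cite{HK}. The least number of handles required is the
\emph{unknotting number}, or \emph{stabilization number}, $u(K)$ of Hosokawa,
Maeda and Suzuki \cite{HMS}. More generally, the \emph{stabilization distance}
$d_1(K,K')$ is the least $r$ such that $r$ one-handles on $K$ and $r$
one-handles on $K'$ give isotopic surfaces \cite{MP}. Thus $u(K)=d_1(K,U)$,
where $U$ is the unknot. Summands can be unknotted separately, so
\begin{equation}\label{eq:subadd}
 u(K_1\cs\cdots\cs K_n)\le u(K_1)+\cdots+u(K_n).
\end{equation}
The problem treated here is how far \eqref{eq:subadd} can be from an equality,
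and in particular how many nontrivial summands a single handle can remove.

Let $C_qK$ denote the $q$-cable of $K$, defined in Section~\ref{sec:cables}, and
let $\tau^qk$ denote the $q$-twist spin of a classical knot $k$. Put
\begin{equation}\label{eq:family}
 S_0=\tau^2(3_1),\qquad S_{i+1}=C_2S_i .
\end{equation}
For a finitely supported sequence $\mm=(m_0,m_1,\dots)$ of nonnegative integers,
let $S(\mm)$ be the connected sum that has $m_i$ copies of $S_i$ for each $i$.

\begin{mainthm}[Theorem~\ref{thm:distance} and
Corollaries~\ref{cor:values} and~\ref{cor:metric}]
For all $\mm$ and $\mm'$,
\[
 d_1\bigl(S(\mm),S(\mm')\bigr)=\max_i|m_i-m_i'|,
 \qquad\text{and hence}\qquad u\bigl(S(\mm)\bigr)=\max_i m_i .
\]
In particular, for every $n\ge1$ the knot $S_0\cs\cdots\cs S_{n-1}$ is smoothly
unknotted by one one-handle, although each of its $n$ summands has nonzero
Alexander module.

Given positive integers $p_1,\dots,p_n$ and an integer $p$ with
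$\max_ip_i\le p\le\sum_ip_i$, there are two-knots $K_i$ with $u(K_i)=p_i$ and
$u(K_1\cs\cdots\cs K_n)=p$. Every finite metric space with integer distances
embeds isometrically in the set of two-knots with the metric $d_1$.
\end{mainthm}

\subsection{The additivity problem and the role of cables}
A classical knot of unknotting number one is prime \cite{Scharlemann}. Miyazaki
\cite{Miyazaki} showed that two-knots behave differently, by finding two knots
of unknotting number one whose sum also has unknotting number one. Kanenobu
\cite{Kanenobu96} studied longer sums by means of the \emph{weak unknotting
number}. This is the least number of relations, each identifying two meridians,
that make the knot group cyclic, and it is a lower bound for $u$. Using twist
spins with coprime twisting numbers, he proved that the weak unknotting number
of a sum of any number of nontrivial knots can equal the maximum of its values
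on the summands. The resulting surfaces have cyclic knot group, but this does
not show that they are smoothly unknotted, and the corresponding statement for
$u$ was left open.

The closest geometric result known to us is due to Joseph, Klug, Ruppik and
Schwartz \cite{JKRS}. For all $c,n\ge1$ they construct knots with $u(K_i)=c$ and
\[
 c\le u(K_1\cs\cdots\cs K_n)\le 2c .
\]
The Main Theorem attains the value $c$, including the case $c=1$, and so
establishes Kanenobu's theorem for the geometric unknotting number. Our examples
are not his; Remark~\ref{rem:scope} states what remains undecided.

The reason for using cables can be seen in the knot group. The group of
$S_0\cs\cdots\cs S_n$ is
\[
 \bigl\langle\,\mu,a_0,\dots,a_n\bigm|
 a_i^3=1,\ \ \mu^{2^i}a_i\mu^{-2^i}=a_i^{-1}\ \ (0\le i\le n)\,\bigr\rangle .
\]
The element $\mu^{2^n}$ commutes with $a_0,\dots,a_{n-1}$ and inverts $a_n$.
Hence the single relation $[\mu,a_0\cdots a_n]=1$ kills $a_n$, then $a_{n-1}$,
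and so on. The use of powers of the meridian to pass a relation across a summand
is Kanenobu's idea. Because our exponents divide one another, one step of this
calculation involves only one twist spin, and there the commutation is realized
by an embedded annulus made of orbits of a circle action. This is what allows
the calculation to be carried out smoothly.

\subsection{Organization}
Section~\ref{sec:cables} fixes conventions and records three properties of
cables. In Section~\ref{sec:sphere} the circle action that preserves a twist spin
\cite{Zeeman,Pao} gives a normal form for any of its cords: the cord lies in a
copy of $D^2\times S^2$ that meets the knot in two standard discs
(Proposition~\ref{prop:sphere}).

Section~\ref{sec:absorption} contains the geometric step. If $u(K)\le1$, then
every torus obtained from $\tau^qk$ by one handle is also obtained from
$\tau^qk\cs C_qK$ by one handle (Theorem~\ref{thm:absorb}). The main external
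input is Montesinos' description of the symmetries of the unknotted torus
\cite{Montesinos}. The comparison of two-knots through different compressing
discs for one curve on a torus also occurs, in connection with Gluck twists, in
the work of Naylor and Schwartz \cite{NS}. Section~\ref{sec:distance} iterates
Theorem~\ref{thm:absorb} and matches the resulting upper bounds with Alexander
module lower bounds. Section~\ref{sec:consequences} derives the corollaries.

\section{One-handles, satellites and cables}\label{sec:cables}

\subsection{Conventions}
Manifolds and maps are smooth, and corners are rounded without comment. Surfaces
in $S^4$ are oriented, and one-handles respect their orientations. We write
$F\cong F'$ if a diffeomorphism of $S^4$ carries $F$ to $F'$ and preserves all
orientations. This is equivalent to ambient isotopy, because the diffeomorphism
can be isotoped to be the identity on a ball containing $F$. The exterior of $F$
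is $E_F$. The Alexander module $A(F)$ is the first homology of the infinite
cyclic cover of $E_F$, as a module over $\Lambda=\ZZ[t^{\pm1}]$.

A \emph{cord} of $F$ is a path in $E_F$ with both ends on $\partial E_F$. During
a \emph{homotopy of cords} the ends may move in $\partial E_F$; in particular
they may travel around meridians. We write $F+a$ for the result of attaching a
one-handle with core $a$. By Boyle's theorem \cite{Boyle}, its isotopy class
depends only on the homotopy class of the cord $a$. Unknotted surfaces of the
same genus are isotopic, and a one-handle attached to an unknotted surface gives
an unknotted surface \cite{HK}.

Let $D\subset\CC$ be the unit disc. As a model of the three-ball we use
$\BB=D\times[-1,1]$, with coordinates $(w,x)$, and we write
\[
 \partial\BB=D_+\cup Z\cup D_-,\qquad
 D_\pm=D\times\{\pm1\},\qquad Z=S^1\times[-1,1].
\]
Points of the four-sphere
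\[
 \partial(\BB\times D)=(\partial\BB\times D)\cup(\BB\times S^1)
\]
are written $(w,x,z)$, and its codimension-zero subsets carry the boundary
orientation.

A \emph{tubular parametrization} of a two-knot $K$ is an orientation-preserving
embedding $j\colon\partial\BB\times D\to S^4$ that maps $\partial\BB\times\{0\}$
onto $K$ as an oriented surface. Any two are ambiently isotopic. This follows
from the connectedness of $\mathrm{Diff}^+(S^2)$ \cite{Smale}, the uniqueness of
tubular neighbourhoods, and $[S^2,SO(2)]=0$. We use $j$ to identify
$\partial E_K$ with $\partial\BB\times S^1$.

\subsection{Satellites}
Call an embedding $e\colon\BB\times S^1\to S^4$ \emph{untwisted} if it extends
to an orientation-preserving diffeomorphism
$\hat e\colon\partial(\BB\times D)\to S^4$. Its \emph{core} is the loop
$z\mapsto e(0,0,z)$.

\begin{lemma}[Untwisted embeddings]\label{lem:untwisted}
Let $S$ be a two-knot.
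\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item An orientation-preserving embedding of $\BB\times S^1$ is untwisted if it
extends to an embedding of $(\BB\times S^1)\cup(D_+\times D)$.
\item Each free homotopy class of loops in $S^4\setminus S$ is represented by
the core of an untwisted embedding disjoint from $S$. This embedding is unique
up to isotopy in $S^4\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union in (i) is a four-ball, so (i) follows from the disc theorem
\cite{Palais}. Homotopic embedded circles in a four-manifold are isotopic. Hence
every embedded circle in $S^4$ is the core of an untwisted embedding, which may
be taken as thin as we wish. For uniqueness we may likewise assume that the two
cores agree. The embeddings then differ, up to isotopy, by an element of
$\pi_1(SO(3))\cong\ZZ/2$. The nonzero element changes the spin structure that
$\BB\times S^1$ inherits from $S^4$. For an untwisted embedding this structure
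is the restriction of the unique spin structure on $\partial(\BB\times D)$, so
the element is zero.
\end{proof}

\begin{definition}[Satellites and cables]\label{def:satellite}
Let $S$ and $K$ be two-knots, and let $e$ be an untwisted embedding disjoint
from $S$, with core $\omega$. The manifold
\[
 \bigl(S^4\setminus\Int e(\BB\times S^1)\bigr)
 \cup_{\partial\BB\times S^1}E_K
\]
is identified with $S^4$ by $j\hat e^{-1}$ on the first piece and by the
identity on the second. The image $j\hat e^{-1}(S)$ of $S$ is the
\emph{satellite} $S(\omega,K)$. For $q\ge1$, the \emph{$q$-cable} of $K$ is
$C_qK=U(\mu^q,K)$, where $\mu$ is a positive meridian.
\end{definition}

This is the usual satellite construction for two-knots; see
\cite{Kanenobu83,Kim}. By Lemma~\ref{lem:untwisted}, it depends on $\omega$ only
through its free homotopy class in $S^4\setminus S$.

\begin{lemma}[Properties of cables]\label{lem:cables}
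Let $S$, $K$ and $K'$ be two-knots, and let $q\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $S(\mu^q,K)\cong S\cs C_qK$.
\item $C_qU\cong U$, and $C_q(K\cs K')\cong C_qK\cs C_qK'$.
\item A presentation of $A(C_qK)$ is obtained from a presentation of $A(K)$ by
substituting $t^q$ for $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $e$ inside a small four-ball that meets $S$ in a standard disc. The
construction replaces this ball pair by the punctured pair $(S^4,C_qK)$.

(ii) A tubular parametrization of $U$ identifies $E_U$ with $\BB\times S^1$, so
$C_qU\cong U$. Taking $U=\partial\BB\times\{0\}$ and taking $e$ to be the
inclusion shows that $C_1K'\cong K'$. By (i), therefore, $K\cs K'$ is obtained
from $K$ by gluing in $E_{K'}$ in place of an untwisted neighbourhood of a
meridian $\mu_K\subset\Int E_K$. Now follow the knot
$C_qK=j\hat e^{-1}(U)$, which lies in the tubular neighbourhood of $K$, through
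this replacement. The map $j$ becomes a tubular parametrization of $K\cs K'$, so
the knot becomes $C_q(K\cs K')$. On the other hand, $\mu_K$ is homotopic in the
complement of $C_qK$ to the $q$th power of a meridian of $C_qK$. By (i), the
same knot is $C_qK\cs C_qK'$.

(iii) The infinite cyclic cover of the exterior of $C_qK$ is obtained from
$B^3\times\RR$ by deleting neighbourhoods of the $q$ lifts of $\omega$ and
gluing in $q$ copies of the infinite cyclic cover of $E_K$. The complement of
the lifts is simply connected, as is each gluing region $S^2\times\RR$. Hence
$A(C_qK)$ is the direct sum of $q$ copies of $A(K)$. The deck transformation $t$
permutes them cyclically, and $t^q$ acts on each as the deck transformation of
$K$. Thus $A(C_qK)\cong\Lambda\otimes_{\ZZ[t^{\pm q}]}A(K)$.
\end{proof}

\section{An invariant sphere through a cord of a twist spin}\label{sec:sphere}

\subsection{The model pair}
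Fix $q\ge1$. In $\partial(\BB\times D)$ put
\begin{equation}\label{eq:model}
 \begin{gathered}
 B_\pm=D_\pm\times D,\qquad V=B_+\cup(\BB\times S^1)\cup B_-,\\
 c_\pm=\{(w,\pm1,z)\in B_\pm: w=(2z)^q\}.
 \end{gathered}
\end{equation}
Thus $V$ is the complement of the interior of $Z\times D$. It is the product of
the $w$-disc with the two-sphere $\Sigma=V\cap\{w=0\}$. The sets $c_\pm$ are
properly embedded discs in $V$. They lie in the region $|z|\le\frac12$, so they
miss $\BB\times S^1$. The boundary of each is a copy of the closed $q$-strand
braid
\[
 P=\{(w,z)\in S^1\times D: w=(2z)^q\}.
\]

\begin{lemma}[The cable disc]\label{lem:disc}
For every $\lambda\ge1$, the disc $c=\{w=(2z)^q\}$ is boundary-parallel in the
four-ball $D\times\lambda D$. The fundamental group of its complement is
generated by a meridian, and the circle $\{0\}\times S^1$ represents the $q$th
power of a generator.
\end{lemma}

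\begin{proof}
Consider the flow $(w,z)\mapsto(s^qw,sz)$, $s>0$, on $\CC^2$. It preserves the
curve $w=(2z)^q$. Each nonzero orbit crosses the boundary of $D\times\lambda D$
once and transversely, and the same holds for the boundary of the ball
$|w-(2z)^q|^2+|z|^2\le\epsilon$. The flow therefore identifies the two ball
pairs. In the coordinates $(w-(2z)^q,z)$, the second pair is a linear disc in a
round ball. Finally, $w-(2z)^q$ has winding number $q$ along
$\{0\}\times S^1$.
\end{proof}

A \emph{through cord} is a cord in $V$ from $c_+$ to $c_-$ that is the
concatenation of a path in $B_+$, a path in $\BB\times S^1$ and a path in $B_-$.

\begin{lemma}[Through cords]\label{lem:through}
Any two through cords are homotopic as cords in $V$.
\end{lemma}

\begin{proof}
Consecutive pieces meet in the connected sets $D_\pm\times S^1$, so we may
assume that the two cords have the same endpoints and the same division points.
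They then differ by one loop in each of the three pieces. The loop in
$\BB\times S^1$ can be moved into $D_+\times S^1\subset B_+\setminus c_+$. By
Lemma~\ref{lem:disc}, the loops in $B_\pm\setminus c_\pm$ are powers of
meridians, and they are removed by moving the ends of the cord.
\end{proof}

\subsection{Embedding the model}
Let $B^3$ be the unit ball of $\CC\times\RR$. For $\zeta\in S^1$, let $R_\zeta$
be its rotation given by multiplication by $\zeta$ on $\CC$. Represent a
classical knot $k$ by a properly embedded arc $k^\circ\subset B^3$ joining the
two poles. In $S^4=\partial(B^3\times D)$, Zeeman's $q$-twist spin
\cite{Zeeman} is
\[
 \tau^qk=\{(R_{z^q}y,z):y\in k^\circ,\ z\in S^1\}\cup(\partial k^\circ\times D).
\]
It is invariant under the circle action
$\zeta\cdot(y,z)=(R_{\zeta^q}y,\zeta z)$. We allow $k$ to be trivial, in which
case $\tau^qk\cong U$.

\begin{proposition}[Normal form for a cord]\label{prop:sphere}
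Let $S=\tau^qk$ and let $a$ be any cord of $S$. There is an
orientation-preserving embedding $\iota\colon V\to S^4$, with $\iota(\partial V)$
transverse to $S$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $\iota^{-1}(S)=c_+\cup c_-$;
\item $\iota$ maps every through cord to a cord homotopic to $a$ or to its
reverse;
\item the restriction of $\iota$ to $\BB\times S^1$ is untwisted, and its core
is homotopic to $\mu^q$ in $S^4\setminus S$;
\item the orientation of $S$ agrees with the complex orientation on exactly one
of $c_+$ and $c_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parametrize two small polar caps of $\partial B^3$ by maps
$\phi_\pm\colon4D\to\partial B^3$, using the same positive multiple of the
$\CC$-coordinate for both. Then $\phi_\pm(0)$ are the poles and
$\phi_\pm(\zeta v)=R_\zeta\phi_\pm(v)$.

The complement of $S$ is obtained from $(B^3\setminus k^\circ)\times S^1$ by
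attaching $(\partial B^3\setminus\partial k^\circ)\times D$. This piece kills a
loop that goes once around the circle factor. By van Kampen's theorem, the slice
$z=1$ therefore induces a surjection
$\pi_1(B^3\setminus k^\circ)\to\pi_1(S^4\setminus S)$. So $a$ is homotopic to a
cord in this slice consisting of a radial arc from the north pole to
$\phi_+(2)$, a properly embedded arc $b\subset B^3\setminus k^\circ$ from
$\phi_+(2)$ to $\phi_-(2)$, and a radial arc to the south pole. Thicken $b$ to
an embedding
\[
 \beta\colon\BB\to B^3\setminus k^\circ,\qquad \beta(w,\pm1)=\phi_\pm(2-w),
\]
whose image meets $\partial B^3$ only in $\beta(D_\pm)$. This is possible
because $\phi_+$ and $\phi_-$ induce opposite orientations on $\partial B^3$,
as the coordinate $w$ does on the two ends of $\partial\BB$.

Choose a smooth function $f\colon[0,1]\to[0,2]$ with $f(r)=(2r)^q$ for
$r\le\frac12$, with $f(r)>1$ for $r>\frac12$, and with $f(r)=2$ near $r=1$. Put
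$h(z)=f(|z|)(z/|z|)^q$, so that $h(z)=(2z)^q$ for $|z|\le\frac12$. Define
\begin{equation}\label{eq:iota}
 \begin{aligned}
 \iota(w,x,z)&=\bigl(R_{z^q}\beta(z^{-q}w,x),\,z\bigr)
   &&\text{on }\BB\times S^1,\\
 \iota(w,\pm1,z)&=\bigl(\phi_\pm(h(z)-w),\,z\bigr)&&\text{on }B_\pm .
 \end{aligned}
\end{equation}
On $D_\pm\times S^1$ both formulas give $(\phi_\pm(2z^q-w),z)$, so they define
an embedding of $V$. The sphere $\iota(\Sigma)$ is the union of the orbits
through $b$, closed up by two invariant discs.

The image of the first formula misses $S$, because the image of $\beta$ misses
$k^\circ$. The second formula gives a point of $S$ exactly when $w=h(z)$. Since
$|w|\le1$, this forces $|z|\le\frac12$ and $w=(2z)^q$. This proves (i), and
transversality follows from $f'(\frac12)>0$.

In $B_\pm$, join the point $w=z=0$ of $c_\pm$ to the point $(w,z)=(0,1)$ along
the real $z$-axis. The image of this path is $r\mapsto(\phi_\pm(f(r)),r)$. Moving
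its second coordinate linearly to $1$ deforms it to the radial arc chosen above,
with its initial point staying on $S$ and all its other points staying off $S$.
So one through cord is mapped to a cord homotopic to $a$, and
Lemma~\ref{lem:through} gives (ii).

By Lemma~\ref{lem:disc}, the core of $\iota|_{\BB\times S^1}$ is homotopic to
$\mu^{\pm q}$. The involutions $x\mapsto-x$ and $(w,z)\mapsto(\bar w,\bar z)$ of
$V$ preserve $c_+\cup c_-$ and take through cords to through cords or their
reverses. The first reverses the orientation of $V$ and fixes the core. The
second preserves the orientation of $V$ and reverses the core. After composing
with them as necessary, $\iota$ preserves orientation and the core is homotopic
to $\mu^q$. Lemma~\ref{lem:untwisted}(i) then gives (iii).

Finally, coorient $\Sigma$ by $w$. With its complex orientation, each of $c_\pm$
has intersection number $q$ with $\Sigma$. Since $S\cdot\iota(\Sigma)=0$ in
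$S^4$, we obtain (iv).
\end{proof}

\section{A one-handle absorbs a cable}\label{sec:absorption}

Throughout this section $K$ is a two-knot and $g$ is a cord for which the torus
$T=K+g$ is unknotted.

\subsection{Coordinates on the unknotted torus}
The one-handle has a neighbourhood $W=B^3\times[-1,1]\subset S^4$ of the
following form. There is a round circle $m\subset\Int B^3$ such that $K\cap W$
consists of two discs $\delta_\pm$, obtained by pushing the flat spanning discs
of $m\times\{\pm1\}$ slightly into $W$, and
\[
 T=(K\setminus W)\cup(m\times[-1,1]).
\]
We take $\delta_+$ and $\delta_-$ to be exchanged by the reflection of $W$ in
$B^3\times\{0\}$. Let $W_\pm$ be the half of $W$ that contains $\delta_\pm$.

Choose a thin tubular parametrization $j$ of $K$ such that
$j^{-1}(W_\pm)=B_\pm$, and such that the reflection carries $j(w,1,z)$ to
$j(w,-1,z)$. These conditions are compatible with the orientations. Indeed, the
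reflection reverses the orientation of $W$, and it takes $\delta_+$ to
$-\delta_-$ because the handle is oriented; the map $(w,1,z)\mapsto(w,-1,z)$
behaves in the same way on $\partial\BB\times D$. There is then a tubular
neighbourhood $\nu\colon S^1\times D\to B^3$ of $m$ with
\[
 j(w,\pm1,z)=(\nu(w,z),\pm1)\qquad\text{for }|w|=1 .
\]

Let $Z'$ be a second copy of the annulus $Z$, and form the torus $Z\cup Z'$ by
identifying the boundaries. For maps $\xi,\eta\colon[-1,1]\to S^1$ that equal
$1$ near $\pm1$, extend $j|_{Z\times D}$ to a tubular neighbourhood
$J_K\colon(Z\cup Z')\times D\to S^4$ of $T$ by
\begin{equation}\label{eq:J}
 J_K(w,x,z)=\bigl(\nu(\xi(x)w,\eta(x)z),\,x\bigr)\qquad\text{on }Z'\times D .
\end{equation}
The curves $\gamma_1=\partial D_+$ and $\gamma_2=\{w=1\}$ form a basis of
$H_1(Z\cup Z')$.

Recall that a torus $T\subset S^4$ carries the Rokhlin form
$\rho\colon H_1(T;\ZZ/2)\to\ZZ/2$. It is a quadratic refinement of the
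intersection form, it is preserved by diffeomorphisms of $S^4$, and it vanishes
on the belt circle of a one-handle. We use the following theorem of Montesinos
\cite{Montesinos}; see also \cite{Iwase}, and \cite{Hirose} for this formulation.

\begin{theorem}[Montesinos]\label{thm:montesinos}
An orientation-preserving diffeomorphism of an unknotted torus in $S^4$ extends
to an orientation-preserving diffeomorphism of $S^4$ if and only if it preserves
the Rokhlin form.
\end{theorem}

Call $J_K$ \emph{normalized} if, for $i=1,2$, the curve
$J_K(\gamma_i\times\{0\})$ has $\rho=0$ and its push-off
$J_K(\gamma_i\times\{1\})$ is null-homologous in $S^4\setminus T$.

\begin{lemma}[Normalized coordinates]\label{lem:normal}
The maps $\xi$ and $\eta$ can be chosen so that $J_K$ is normalized. If $J_K$
and $J_{K'}$ are normalized coordinates for two such pairs $(K,g)$ and
$(K',g')$, then $J_K=\Phi\circ J_{K'}$ for some orientation-preserving
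diffeomorphism $\Phi$ of $S^4$.
\end{lemma}

\begin{proof}
The image of $\gamma_1$ is a belt circle of the handle, so $\rho$ vanishes on
it. The framing $\nu$ extends over the disc $\delta_+$, so it is the zero
framing of $m$. The push-off of $\gamma_1$ is therefore null-homologous in
$(B^3\setminus m)\times\{1\}$. Changing the degree of $\xi$ by one adds
$\pm\gamma_1$ to $\gamma_2$, and so changes $\rho(\gamma_2)$. Choose $\xi$ with
$\rho(\gamma_2)=0$. Changing the degree of $\eta$ by one adds a meridian to the
push-off of $\gamma_2$, and meridians generate $H_1(S^4\setminus T)$. This
proves the first assertion.

The tori $T'=K'+g'$ and $T$ are both unknotted, so we may assume that they are
equal as oriented surfaces. The map $J_KJ_{K'}^{-1}$ restricts to an
orientation-preserving diffeomorphism of $T$. It preserves $\rho$, because a
quadratic form is determined by its values on a basis. By
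Theorem~\ref{thm:montesinos} we may assume that this restriction is the
identity. After an ambient isotopy, the two tubular neighbourhoods then differ
by a map $T\to SO(2)$. The conditions on the push-offs show that this map has
degree zero on $\gamma_1$ and $\gamma_2$. It is therefore null-homotopic, and a
further ambient isotopy removes it.
\end{proof}

From now on $J_K$ is normalized.

\subsection{The cabled handle}
Put
\[
 V_K=S^4\setminus\Int j(Z\times D)=j(B_+)\cup E_K\cup j(B_-).
\]
The map $j$ identifies $\partial V_K$ with $\partial V=\partial(Z\times D)$.
Inside $W\subset V_K$ consider the two discs and the annulus
\[
 c_\pm^K=j(c_\pm),\qquad
 H_K=J_K\bigl(\{(w,x,z)\in Z'\times D:(w,z)\in P\}\bigr).
\]
They satisfy $\partial H_K=\partial c_+^K\cup\partial c_-^K$. The annulus $H_K$
is a $q$-fold cable of the handle of $T$. The next lemma shows that it is
nevertheless a single handle.

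\begin{lemma}[A cabled handle is one handle]\label{lem:handle}
The discs $c_\pm^K$ are boundary-parallel in $W_\pm$. Up to an isotopy of $W$
fixed on $\partial W$, the annulus $H_K$ is obtained from $c_+^K\cup c_-^K$ by
attaching a one-handle whose core lies in $W$ and crosses $B^3\times\{0\}$ once.
\end{lemma}

\begin{proof}
The disc $\delta_\pm$ is boundary-parallel in $W_\pm$. By uniqueness of tubular
neighbourhoods, $j|_{B_\pm}$ extends to a diffeomorphism
$D\times2D\to W_\pm$. The first assertion now follows from Lemma~\ref{lem:disc}.
In particular, $\nu(P)$ is an unknot in $B^3$. Let $\Delta\subset\Int B^3$ be a
disc that it bounds.

By \eqref{eq:J}, $H_K$ is the trace of an isotopy of $\nu(P)$ in $B^3$. Isotopy
extension gives a level-preserving diffeomorphism $\psi$ of $W$ with
$\psi(\nu(P)\times[-1,1])=H_K$. Compressing $\nu(P)\times[-1,1]$ along
$\Delta\times[-\frac12,\frac12]$ leaves two discs, which are parallel in $W_\pm$
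to $\Delta\times\{\pm1\}$. Hence compressing $H_K$ along
$\psi(\Delta\times[-\frac12,\frac12])$ leaves a boundary-parallel disc in each
of $W_\pm$, with the same boundary as $c_\pm^K$.

Two boundary-parallel discs in a four-ball with the same boundary are isotopic
relative to the boundary, because a spanning disc of an unknot in $S^3$ is
unique up to isotopy. So an isotopy fixed on $\partial W_+\cup\partial W_-$
moves the two discs to $c_\pm^K$. Undoing the compression attaches the required
handle.
\end{proof}

\subsection{The absorption theorem}

\begin{theorem}[Absorption]\label{thm:absorb}
Let $S=\tau^qk$ with $q\ge1$, let $a$ be a cord of $S$, and let $K$ be a
two-knot with $u(K)\le1$. There is a cord $a'$ of $S\cs C_qK$ such that
\[
 (S\cs C_qK)+a'\;\cong\;S+a .
\]
\end{theorem}

\begin{proof}
Take $\iota$ from Proposition~\ref{prop:sphere}, and put
$X=S^4\setminus\Int\iota(V)$ and $S_X=S\cap X$. Choose a cord $g$ with $K+g$
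unknotted. Glue $V_K$ to $X$ by means of the identifications of their boundaries
with $\partial V$, and consider the closed surface
\[
 F_K=S_X\cup H_K\subset X\cup V_K .
\]

\emph{Step 1: $F_K$ is obtained from $S\cs C_qK$ by one handle.}
Identify $j(B_\pm)$ with $\iota(B_\pm)$. Then $X\cup V_K$ is the result of
replacing $\iota(\BB\times S^1)$ by $E_K$, and $S_X\cup c_+^K\cup c_-^K$ is the
image of $S$. By Proposition~\ref{prop:sphere}(iii) and
Lemma~\ref{lem:cables}(i),
\[
 \bigl(X\cup V_K,\ S_X\cup c_+^K\cup c_-^K\bigr)\cong(S^4,\ S\cs C_qK).
\]
By Lemma~\ref{lem:handle}, $F_K$ is obtained from this sphere by one handle. By
Proposition~\ref{prop:sphere}(iv), the discs $c_\pm^K$ induce opposite
orientations on their two copies of $P$, as does an orientation of the annulus
$H_K$. So the handle is oriented. Let $a'$ be its core.

\emph{Step 2: for the unknot, $F_U\cong S+a$.}
Make the same construction for $U$, with any cord. Every tubular parametrization
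of $U$ extends to a diffeomorphism $\partial(\BB\times D)\to S^4$. This
identifies $V_U$ with $V$ and $c_\pm^U$ with $c_\pm$, compatibly with the
boundary identifications. Thus $F_U$ is obtained from $S\subset S^4$ by a handle
whose core lies in the four-ball $W\subset V$ and crosses its middle level once.

By Lemma~\ref{lem:handle}, each group $\pi_1(W_\pm\setminus c_\pm)$ is generated
by a meridian. Hence all cords in $W$ from $c_+$ to $c_-$ that cross the middle
level once are homotopic. One of them is a through cord: go from $c_+$ to
$D_+\times S^1$ inside $B_+$, cross $W$ in the complement of $B_+\cup B_-$, and
end inside $B_-$. Proposition~\ref{prop:sphere}(ii) and Boyle's theorem give
$F_U\cong S+a$.

\emph{Step 3: $F_K\cong F_U$.}
Lemma~\ref{lem:normal} gives a diffeomorphism $\Phi$ of $S^4$ with
$\Phi\circ J_U=J_K$. On $Z\times D$ the maps $J_U$ and $J_K$ are the tubular
parametrizations of $U$ and $K$. So $\Phi$ restricts to a diffeomorphism
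$V_U\to V_K$ that is the identity on $\partial V$. The same equation on
$Z'\times D$ shows that $\Phi(H_U)=H_K$. Extending by the identity of $X$, we
obtain a diffeomorphism
\[
 (X\cup V_U,F_U)\longrightarrow(X\cup V_K,F_K).
\]
It preserves both orientations, since it is the identity on $(X,S_X)$.
\end{proof}

\begin{remark}[Where the twist spin is used]
The diffeomorphism $\Phi$ carries $H_U$ to $H_K$, but it need not match the
discs along which these annuli are compressed. This is why the two spheres can
differ although the tori agree. Apart from Proposition~\ref{prop:sphere}, the
proof uses no property of $S$.
\end{remark}

\section{Stabilization distances between sums of iterated cables}
\label{sec:distance}

We return to the knots $S_i$ of \eqref{eq:family}. For a finite set $I$ of
nonnegative integers, let $S_I$ be the connected sum of the $S_i$ with $i\in I$,
and let $S_\emptyset=U$. We use the known fact that a twist spin of a two-bridge
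knot has unknotting number at most one \cite{Satoh}; in particular
$u(S_0)\le1$.

\begin{proposition}[One handle for distinct summands]\label{prop:one}
For every finite set $I$, we have $u(S_I)\le1$.
\end{proposition}

\begin{proof}
We prove the assertion for $I\subset\{0,\dots,n-1\}$ by induction on $n$. The
case $n=0$ is trivial. For the inductive step put
$I'=\{i-1:i\in I,\ i\ge1\}$. Let $k$ be the trefoil if $0\in I$, and the trivial
knot otherwise. By Lemma~\ref{lem:cables}(ii),
\[
 S_I\cong\tau^2k\cs C_2S_{I'} .
\]
In both cases $\tau^2k$ has a cord $a$ with $\tau^2k+a$ unknotted, and
$u(S_{I'})\le1$ by induction. Theorem~\ref{thm:absorb} gives a cord $a'$ with
$S_I+a'\cong\tau^2k+a$.
\end{proof}

The lower bound in the next proof is the standard Alexander module bound; compare
\cite{Miyazaki,MP}.

\begin{theorem}[The distance formula]\label{thm:distance}
We have $A(S_i)\cong\Lambda/(3,t^{2^i}+1)$ for every $i$, and
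\[
 d_1\bigl(S(\mm),S(\mm')\bigr)=\max_i|m_i-m_i'|
\]
for all $\mm$ and $\mm'$.
\end{theorem}

\begin{proof}
The group of $S_0$ is obtained from the trefoil group by making $\mu^2$ central
\cite{Zeeman}. Hence
\[
 A(S_0)\cong\Lambda/(t^2-t+1,\ t^2-1)=\Lambda/(3,t+1),
\]
and Lemma~\ref{lem:cables}(iii) gives $A(S_i)$. Put $r=\max_i|m_i-m_i'|$.

\emph{Upper bound.} Write $S(\mm)=K\cs L$ and $S(\mm')=K\cs L'$, where $K$ has
$\min(m_i,m_i')$ copies of $S_i$. Each $S_i$ occurs at most $r$ times in $L$, so
$L$ is a sum of $r$ knots of the form $S_I$, and the same holds for $L'$. By
Proposition~\ref{prop:one}, $r$ handles turn each of $L$ and $L'$ into the
unknotted surface of genus $r$. Thus $r$ handles turn both $S(\mm)$ and
$S(\mm')$ into the connected sum of $K$ with that surface.

\emph{Lower bound.} Let $f_i$ be an irreducible factor of $t^{2^i}+1$ in
$\FF_3[t]$, and let $\Bbbk_i$ be the field $\FF_3[t^{\pm1}]/(f_i)$. For a
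connected surface $F\subset S^4$ put
\[
 b_i(F)=\dim_{\Bbbk_i}\bigl(A(F)\otimes_\Lambda\Bbbk_i\bigr).
\]
If $i<l$, then $t^{2^l}+1\equiv2$ modulo $t^{2^i}+1$, so these two polynomials
are coprime over $\FF_3$. Consequently $b_i(S_l)$ is $1$ for $l=i$ and $0$
otherwise. Alexander modules add under connected sum, so $b_i(S(\mm))=m_i$.

Attaching a one-handle adds to the knot group one relation, which identifies two
meridians \cite{Boyle}. It therefore replaces the Alexander module by its
quotient by a cyclic submodule, and it lowers $b_i$ by zero or one. Suppose that
$s$ handles on $S(\mm)$ and $s$ handles on $S(\mm')$ give the same surface $F$.
Then both $m_i$ and $m_i'$ lie between $b_i(F)$ and $b_i(F)+s$, for every $i$.
Hence $r\le s$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{corollary}[All values between the maximum and the sum]\label{cor:values}
Let $p_1,\dots,p_n$ be positive integers, and let $p$ be an integer with
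$\max_ip_i\le p\le\sum_ip_i$. There are two-knots $K_1,\dots,K_n$ with
$u(K_i)=p_i$ and $u(K_1\cs\cdots\cs K_n)=p$.
\end{corollary}

\begin{proof}
Choose integers $r_i$ with $0\le r_i\le p_i$ and $\sum_ir_i=p$. For
$1\le i\le n$, let $K_i$ be the sum of $p_i$ copies of $S_i$ and $r_i$ copies of
$S_0$. Theorem~\ref{thm:distance}, with $\mm'=0$, gives $u(K_i)=p_i$ and
$u(K_1\cs\cdots\cs K_n)=\max(p,p_1,\dots,p_n)=p$.
\end{proof}

\begin{corollary}[Finite metric spaces]\label{cor:metric}
Every finite metric space with integer distances embeds isometrically in the set
of isotopy classes of two-knots with the metric $d_1$.
\end{corollary}

\begin{proof}
Let $y_0,\dots,y_n$ be the points of the space and let $d$ be its metric. Send
$y$ to $S(\mm(y))$, where $m_i(y)=d(y,y_i)$ for $i\le n$ and $m_i(y)=0$ for
$i>n$. As in Fr\'echet's embedding, $\max_i|m_i(y)-m_i(y')|=d(y,y')$. Apply
Theorem~\ref{thm:distance}.
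\end{proof}

\begin{corollary}[Adding summands to a twist spin]\label{cor:twist}
Let $S=\tau^qk$ be a nontrivial two-knot, with $q\ge2$. For every $n$ there are
two-knots $K_1,\dots,K_n$ with nonzero Alexander modules such that
$u(S\cs K_1\cs\cdots\cs K_n)\le u(S)$.
\end{corollary}

\begin{proof}
Take $K_i=C_qS_i$, which has nonzero Alexander module by
Lemma~\ref{lem:cables}(iii). The sum of these knots is $C_qS_I$ for
$I=\{1,\dots,n\}$. Let $a$ be the core of the first handle in a shortest
unknotting sequence for $S$. By Proposition~\ref{prop:one} and
Theorem~\ref{thm:absorb}, one handle turns $S\cs C_qS_I$ into $S+a$, and
$u(S)-1$ further handles unknot this torus.
\end{proof}

\begin{remark}[Scope]\label{rem:scope}
Theorem~\ref{thm:absorb} removes the cable $C_qK$ and not $K$ itself, because
the core of $\iota(\BB\times S^1)$ is an orbit and represents $\mu^q$. It does
not decide whether Kanenobu's own long sums of twist spins have unknotting
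number equal to their weak unknotting number. We also do not decide whether the
unknotting number of a connected sum can be strictly smaller than that of a
summand. For the weak unknotting number this is impossible, since the group of a
sum maps onto the group of each summand, taking meridians to meridians.
\end{remark}

\end{document}
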